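\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf The Exact Exponent in the Weighted Remez Inequality\\
on a Quasismooth Curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that on a quasismooth curve or arc the $L_p$ Remez inequality with an
$A_\infty$ measure holds with exactly the same exponential factor as the unweighted
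inequality in the uniform norm. This is true for all $0<p<\infty$ and for exceptional
sets of any length smaller than that of the curve. The exponent is best possible for
every curve, measure, $p$, and length.
\end{abstract}

\section{Introduction}

Three lines of work on the Remez inequality lead to the question studied here.

The first concerns the uniform norm. We write $|S|$ for the length of a Borel set
$S\subset\C$, $D(z,r)$ for the open disk with center $z$ and radius $r$, and $\bP_n$ for
the complex polynomials of degree at most $n$. Given a rectifiable Jordan curve or arc
$\Ga$ and $0<s<|\Ga|$, let $G(s)=G(s,\Ga)$ be the smallest number such that, for all
$n\in\N$ and $p_n\in\bP_n$,
\[
|\{z\in\Ga:|p_n(z)|>1\}|\le s\quad\Longrightarrow\quad \max_\Ga|p_n|\le e^{nG(s)}.
\tag{1.1}
\]
The theorem of Remez \cite{rem} and its counterpart for the unit circle $\T$, due to
Tikhonov and Yuditskii \cite{ty}, give the exact bounds $T_n((2+s)/(2-s))$ on $[-1,1]$ and
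$T_n(\sec(s/4))$ on $\T$, where $T_n$ is the Chebyshev polynomial. Thus
\[
G(s,[-1,1])=\log\frac{\sqrt2+\sqrt s}{\sqrt2-\sqrt s},\qquad
G(s,\T)=\frac12\log\frac{1+\sin(s/4)}{1-\sin(s/4)}.
\tag{1.2}
\]

The second concerns integral norms. Mastroianni and Totik \cite{mt} proved an $L_p$ Remez
inequality for trigonometric polynomials and $A_\infty$ weights with a factor $c\exp(c'sn)$,
where $c$ and $c'$ depend on $p$ and the weight. Erd\'elyi \cite{erd} treated $p<1$, and
Bondarenko and Tikhonov \cite{bt} treated a class of nondoubling weights. Recently
Gorbachev and Tikhonov \cite{gt} showed that on $\T$, without a weight, the extremal
exceptional set is an arc. They built on work of Abreu and Speckbacher \cite{as} for $p=2$,
which also covers some classical weights. These two papers rely on translating zeros, a tool
that is not available for a general curve or weight.

The third concerns curves. A Jordan curve or arc $\Ga$ is \emph{quasismooth} if there is
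$\Lambda\ge1$ such that any $z_1,z_2\in\Ga$ are joined by a subarc of length at most
$\Lambda|z_1-z_2|$. Let $\Phi$ map the exterior of $\Ga$ conformally onto $\{|w|>1\}$ with
$\Phi(\infty)=\infty$, and define $\delta(s)$ by requiring the level line
$\{|\Phi|=1+\delta(s)\}$ to be at distance $s$ from $\Ga$. For a quasismooth curve,
Andrievskii and Ruscheweyh \cite{ar} showed that $G(s)\le c\,\delta(s)$ if
$s<(\diam\Ga)/2$. Andrievskii \cite[Theorem 1]{and} then proved that, for an $A_\infty$
measure $\nu$ and $1\le p<\infty$,
\[
\int_\Ga|p_n|^pd\nu\le c\exp(c'\delta(s)n)\int_{\Ga\setminus E}|p_n|^pd\nu,
\qquad |E|\le s<\frac{\diam\Ga}{12},
\tag{1.3}
\]
with unspecified $c,c'$ depending on $\Ga$, $\nu$, and $p$. He also showed that the order of
the exponent is correct for arclength and $n>n_0(s,\Ga,p)$.

We determine the exponent in (1.3) exactly. It equals $pnG(s)$, whatever the measure, and no
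further factor growing with $n$ is needed. We also remove the restrictions on $p$ and $s$.
The main step is Lemma 5, which says that the harmonic measure of a set that is almost
extremal in (1.1) cannot concentrate on a set of small length.

Below, $c,\ve,\al,c_1,\dots$ are positive constants which, unless stated otherwise, depend
only on $\Lambda$ and the constant $\lambda$ in (2.1). The values of $c$ and $\ve$ may change
from one occurrence to the next. We write $f\preceq g$ for $f\le cg$, and $f\asymp g$ for
$f\preceq g\preceq f$.

\section{Main Results}

As in \cite{and}, a nonzero finite Borel measure $\nu$ on $\Ga$ belongs to $A_\infty(\Ga)$
if, for some $\lambda\ge2$,
\[
\nu(J)\le\lambda\nu(S)
\tag{2.1}
\]
whenever $J\subset\Ga$ is an arc and $S\subset J$ is a Borel set with $|S|\ge|J|/2$. Put
\[
L=L(s):=\frac{|\Ga|}{|\Ga|-s},
\]
so that $1<L\le2$ for $s\le|\Ga|/2$. In Theorems 1--3, $\Ga$ is a quasismooth curve or arc,
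$\nu\in A_\infty(\Ga)$, $0<p<\infty$, and $0<s<|\Ga|$.

\begin{theorem}
For every Borel set $E\subset\Ga$ with $|E|\le s$ and every $p_n\in\bP_n$, $n\in\N$,
\[
\int_\Ga|p_n|^pd\nu\le c_1L^{c_2}\,e^{pnG(s)}\int_{\Ga\setminus E}|p_n|^pd\nu,
\tag{2.2}
\]
where $c_1$ and $c_2$ depend only on $\Lambda$ and $\lambda$.
\end{theorem}

The constants do not depend on $p$, so (2.2) turns into (1.1) as $p\to\infty$. Taking
$p_n\equiv1$ and letting $p\to0$ shows that a power of $L$ has to be present.

On the interval and the circle the exponent is given by (1.2). For example, for a
trigonometric polynomial $t_n$ of degree $n$, a periodic $A_\infty$ weight $w$, and
$|E|\le s\le\pi$, the Mastroianni--Totik inequality takes the form
\[
\int_{[0,2\pi]}|t_n|^pw\le c\left(\frac{1+\sin(s/4)}{1-\sin(s/4)}\right)^{pn}
\int_{[0,2\pi]\setminus E}|t_n|^pw.
\tag{2.3}
\]

The next theorem shows that the exponent is attained for each individual measure, uniformly
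in $n$ and $s$.

\begin{theorem}
For every $n\in\N$ there are a Borel set $E\subset\Ga$ with $|E|\le s$ and a nonzero
$p_n\in\bP_n$ such that
\[
\int_\Ga|p_n|^pd\nu\ge\frac{\ve_1\,e^{pnG(s)}}{\big(L(1+nG(s))\big)^{c_3}}
\int_{\Ga\setminus E}|p_n|^pd\nu,
\tag{2.4}
\]
where $\ve_1$ and $c_3$ depend only on $\Lambda$, $\lambda$, and $p$.
\end{theorem}

Hence, for $s\le|\Ga|/2$, the logarithm of the best constant in the weighted Remez inequality
is $pnG(s)+O(\log(2+nG(s)))$. We do not determine the second term for an individual measure.
However, no fixed negative power of $n$ can be inserted in (2.2) for all $A_\infty$ measures.
Indeed, take $\Ga=[-1,1]$, $d\nu=(1-x)^{a-1}dx$ with a small $a>0$, $E=[1-s,1]$, and the
Chebyshev polynomial of $[-1,1-s]$. Integration over $[1-1/n,1]$ shows that the ratio of the
two integrals in (2.2) is at least $\ve(a,s,p)\,n^{-a}e^{pnG(s)}$.

The following estimates give the size of $G(s)$ and show that Theorem 1 contains (1.3). The
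first is essentially known from \cite{ar,and}.

\begin{theorem}
We have $G(s)\asymp\delta(s)$ for $0<s\le|\Ga|/2$, and $|G(s)-\log L|\preceq1$ for
$0<s<|\Ga|$.
\end{theorem}

The same exponent is correct on a wider class of curves, which may have cusps. Consider the
conditions
\begin{gather*}
|\Ga\cap D(z,r)|\le2\Lambda r,\tag{2.5}\\
\nu(S)\ge\ve_0\,(|S|/r)^\be\,\nu(D(z,r)),\tag{2.6}
\end{gather*}
for all $z\in\Ga$, $r>0$, and Borel sets $S\subset\Ga\cap D(z,r)$.

\begin{theorem}
Let a rectifiable Jordan curve or arc $\Ga$ and a nonzero finite Borel measure $\nu$ on it
satisfy (2.5) and (2.6) with some $\ve_0,\be>0$. Then Theorems 2 and 3 remain true, and (2.2)
holds with the additional factor $(1+pnG(s))^{c}$. The constants depend on $\ve_0$ and $\be$
in place of $\lambda$.
\end{theorem}

We do not know whether this additional factor is necessary.

\section{Auxiliary Constructions and Results}

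A quasismooth $\Ga$ and a measure $\nu\in A_\infty(\Ga)$ satisfy (2.5) and (2.6). Indeed,
$\Ga\cap D(z,r)$ lies in an arc $J$ (possibly all of $\Ga$) of length at most $2\Lambda r$.
If $S\subset J$ and $0<|S|<|J|/2$, the rising sun lemma covers almost all of $S$ by disjoint
subarcs of $J$ in each of which $S$ has density $1/2$. Their union has length $2|S|$ and
$\nu$-measure at most $\lambda\nu(S)$. Iteration gives
$\nu(J)\le\lambda(|J|/|S|)^\be\nu(S)$ with $\be=\log_2\lambda$.

All our statements are invariant under dilations. \emph{From now on $s=1$ and $G:=G(1)$.}
Then $|\Ga|\ge1+1/L$. \emph{The letter $C$ stands for quantities of the form $(2L)^c$.}

For $z\in\Ga$, $w\in\C$, and $r>0$, connectedness and (2.5) give
\[
|\Ga\cap D(z,r)|\ge\min(r,|\Ga|),\qquad \int_\Ga\log^+\frac r{|y-w|}\,|dy|\le4\Lambda r.
\tag{3.1}
\]
The second inequality with $r=|F|$ shows that the logarithmic capacity of a compact set
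$F\subset\Ga$ satisfies $\capa F\succeq|F|$.

When a point $\z\in\Ga$ has been chosen, we put $\ang z:=1+|z-\z|$ and
$\nu_\z:=\nu(D(\z,1))$. By (2.6), for $R\ge1$ and $S\subset\Ga\cap D(\z,R)$,
\[
\nu(S)\succeq(|S|/R)^\be\nu_\z,\qquad \nu(D(\z,R))\preceq R^\be\nu_\z.
\tag{3.2}
\]

We use standard potential theory, see \cite{ran}. The letters $F,F'$ denote compact subsets
of $\Ga$ of positive length. Let $\mu_F$ be the equilibrium measure of $F$, and let
\[
g_F(z):=\int\log|z-y|\,d\mu_F(y)-\log\capa F
\]
be the Green function with pole at infinity. For $\z\in\Ga\setminus F$, let $\om_F$ be the
harmonic measure of the domain $\overline\C\setminus F$ at $\z$. The Green function with pole
at $\z$ is
\[
h_F(z):=g_F(\z)+\int\log\frac{|z-y|}{|z-\z|}\,d\om_F(y).
\tag{3.3}
\]
The functions $g_F$ and $h_F$ are nonnegative and subharmonic in $\C$ and
$\C\setminus\{\z\}$ respectively, with Riesz measures $\mu_F$ and $\om_F$. They vanish on $F$
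outside a polar set. Polar sets are null for length and for all equilibrium and harmonic
measures.

The maximum principle gives $g_F\le\sup_{\Ga\setminus F}g_F+g_\Ga$ in $\C$ for $F\neq\Ga$.
Together with the Bernstein--Walsh lemma and its converse for Fekete polynomials
\cite[Theorem 5.5.7]{ran}, this yields
\[
G(t)=\sup\{g_F(z):z\in\Ga,\ |\Ga\setminus F|\le t\}.
\tag{3.4}
\]
If $F\subset F'$ and $\z\notin F'$, then $g_{F'}\le g_F$ and $h_{F'}\le h_F$, and on subsets of
$F$ we have $\mu_{F'}\le\mu_F$ and $\om_{F'}\le\om_F$. Moreover, by (3.3) and Fubini's theorem,
\[
g_F(\z)-g_{F'}(\z)=\int_{F'\setminus F}g_F\,d\om_{F'}=\int_{F'\setminus F}h_F\,d\mu_{F'}.
\tag{3.5}
\]

Let $M(v,z,r)$ and $A(v,z,r)$ be the maximum of $v$ on $\overline{D(z,r)}$ and its mean over
$\partial D(z,r)$. If $v\ge0$ is subharmonic near $\overline{D(z,2r)}$ with Riesz measure
$\sigma$, then Harnack's inequality and Jensen's formula give
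\[
M(v,z,r)\le3A(v,z,2r),\qquad \sigma\big(\overline{D(z,r)}\big)\le2A(v,z,2r).
\tag{3.6}
\]

This shows what is gained by deleting parts of $F$. Let $D_j=D(z_j,r)$ be disjoint disks, let
$\z\notin F$, and let $F'=F\setminus\bigcup_jD(z_j,2r)$. Since $g_{F'}$ is harmonic in
$D(z_j,2r)$, on $D_j$ we have
$g_{F'}\ge\frac13g_{F'}(z_j)\ge\frac13A(g_F,z_j,2r)\ge\frac16\mu_F(D_j)$. By (3.5),
\[
g_{F'}(\z)-g_F(\z)\ge\frac16\sum_j\mu_F(D_j)\,\om_F(D_j).
\tag{3.7}
\]

\begin{lemma}
Let $v$ and $\sigma$ be as in (3.6). Suppose that $v=0$ on a set $X\subset\Ga\cap D(z,r)$ with
$|X|\ge\theta r$, $0<\theta\le1$. Then, with $\kappa(\theta):=\ve/\log(2/\theta)<1$,
\[
\sigma(D(z,2r))\ge\kappa(\theta)A(v,z,2r),\qquad M(v,z,r)\le(1-\kappa(\theta))M(v,z,2r).
\tag{3.8}
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Green function of $D(z,2r)$ and $A=A(v,z,2r)$. In this disk $v=H-U$,
where $H$ is the Poisson integral of $v$ and $U=\int\mathcal G(\cdot,w)\,d\sigma(w)$. On
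$\overline{D(z,r)}$ we have $A/3\le H\le3A$. Put $V(w)=|X|^{-1}\int_X\mathcal G(y,w)\,|dy|$.
Since $U=H$ on $X$,
\[
\int_{D(z,2r)}V\,d\sigma\ge A/3.
\]
By (3.1) and $\mathcal G(y,w)\le\log(4r/|y-w|)$ we have $V\preceq\log(2/\theta)$, which proves
the first inequality.

If $|x-z|\le r$, then $V(w)\preceq\log(2/\theta)\,\mathcal G(x,w)$. For $|w-z|\le3r/2$ this holds
because $\mathcal G(x,w)\succeq1$, and for the other $w$ it follows from Harnack's inequality.
Hence $U(x)\ge\kappa(\theta)H(x)$, which proves the second inequality.
\end{proof}

By iteration, if $v\ge0$ is subharmonic near $\overline{D(z,R)}$, $v=0$ almost everywhere on $F$,
and $|F\cap D(z,t)|\ge t/4$ for $r\le t\le R$, then
\[
M(v,z,r)\preceq(r/R)^{2\al}M(v,z,R).
\tag{3.9}
\]
We fix such an $\al\in(0,1/2]$ for the rest of the paper.

Let $d$ denote distance, and put
\[
\ga(t):=\max\{g_\Ga(z):d(z,\Ga)\le t\}=\log(1+\delta(t)),\qquad \ga:=\ga(1).
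\]
The maximum principle gives $g_\Ga(z+w)\le g_\Ga(z)+\ga(|w|)$, so $\ga(t)$ is subadditive. Using
also (3.9) and $\capa\Ga\succeq|\Ga|$, we get
\[
\ga\preceq1,\qquad t\ga\preceq\ga(t)\preceq t^\al\ga\quad(t\le1),\qquad \ga(t)\le2t\ga\quad(t\ge1).
\tag{3.10}
\]
Call $F$ \emph{admissible} if $|\Ga\setminus F|\le s_0:=1+1/(2L)$. For such $F$ and $z\in\Ga$,
(3.1) gives
\[
|F\cap D(z,2)|\ge\frac1{2L},\qquad |F\cap D(z,t)|\ge\frac t4\quad(2\le t\le|\Ga|).
\tag{3.11}
\]

\begin{lemma}
Let $F$ be admissible, $\z\in\Ga$, $R\ge1$, and $0<r\le2$. Then
\begin{gather*}
\ga\preceq G\le G(s_0)\le C\ga,\qquad M(g_F,\z,R)+\mu_F(D(\z,R))\le C\ga R,\tag{3.12}\\
\int_{F\cap D(\z,R)}A(g_F,z,r)\,|dz|\le C\ga Rr,\tag{3.13}\\
G(t)-G(t-\tau)\le C\ga\tau^\al,\qquad 0<\tau<t\le s_0.\tag{3.14}
\end{gather*}
If $\z\notin F$, then also
\[
\om_F(\C\setminus D(\z,R))\preceq R^{-\al},\qquad \int\log\ang y\,d\om_F(y)\preceq1.
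\tag{3.15}
\]
\end{lemma}

\begin{proof}
Let $H=\max_\Ga g_F$ be attained at $z$. Since $g_F\le H+g_\Ga$, Lemma 1 with $r=2$ and
$\theta=1/(4L)$ gives $H\le(1-\kappa(\theta))(H+\ga(4))$. Thus $H\le C\ga$, and the upper bounds in
(3.12) follow from (3.4), (3.6), and (3.10).

For the lower bound, let $t=1/(8\Lambda)$ and choose $z\in\Ga$ with $M(g_\Ga,z,t)=\ga(t)$. The set
$F'=\Ga\setminus D(z,4t)$ satisfies $|\Ga\setminus F'|\le1$. Therefore
\[
G\ge g_{F'}(z)=A(g_{F'},z,2t)\ge A(g_\Ga,z,2t)\ge\ga(t)/3\succeq\ga.
\]

For almost all $z\in F$ we have $A(g_F,z,r)=\int\log^+(r/|z-y|)\,d\mu_F(y)$. So (3.13) follows from
(3.1) and (3.12).

In (3.14) we may assume $\tau\le1/16$, by (3.12). In (3.4) it suffices to consider sets with
$|\Ga\setminus F|=t$. For such a set, (3.6), (3.11), and (3.13) give a point $z_0\in F$ with
$M(g_F,z_0,\sqrt\tau)\le C\ga\sqrt\tau$. Take a closed arc $J\ni z_0$ with $|J\setminus F|=\tau$. We
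claim that $g_F\le C\ga\tau^\al$ on $J$. This is clear if $|J|\le\sqrt\tau$. Otherwise, for $z\in J$
and $2\tau\le x\le\sqrt\tau$ we have $|F\cap D(z,x)|\ge x-\tau\ge x/2$, and the claim follows from
(3.9) and (3.12). By the maximum principle, $g_F\le g_{F\cup J}+C\ga\tau^\al$. This proves (3.14).

In the first inequality of (3.15) we may assume $4\le R\le|\Ga|$. The harmonic measure of
$F\setminus D(\z,R)$, as a function of the pole, extends to a subharmonic function in $D(\z,R)$ with
values in $[0,1]$ that vanishes almost everywhere on $F\cap D(\z,R)$. Apply (3.9) to it with the
radii $2$ and $R/2$. The second inequality follows from the first.
\end{proof}

Write $\om_F(a,\cdot)$ and $g_F(\cdot,a)$ for the harmonic measure and the Green function of
$\overline\C\setminus F$, $F\ne\Ga$, with pole $a$. Suppose that $F\cap D(a,2t)=\emptyset$ and
$g_F(\cdot,a)\le B$ on $\partial D(a,t)$. Harnack's inequality on this circle and the maximum
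principle show that, for Borel sets $Y\subset F$,
\[
\om_F(a,Y)\,g_F(y,a)\le3B\,\om_F(y,Y),\qquad y\in\overline\C\setminus(F\cup D(a,t)).
\tag{3.16}
\]

\begin{lemma}
If $F$ is admissible, $\z\in\Ga$, $0<\tau\le1/2$, and $F\cap D(\z,\tau)=\emptyset$, then
$g_F(\z)\,\om_F\le C\log(1/\tau)\,\mu_F$.
\end{lemma}

\begin{proof}
By (3.3), (3.10), (3.12), and (3.15), $h_F\le C\log(1/\tau)$ on $\partial D(\z,\tau/2)$. Use (3.16)
with $a=\z$ and $y=\infty$.
\end{proof}

The next lemma is the only place where we need more about $\Ga$ than (2.5).

\begin{lemma}
Let $\Ga$ be quasismooth, $\z\in\Ga\setminus F$, $z\in\Ga$, $0<r\le|z-\z|/40$, and $\eta>0$. If
$Y\subset F\cap D(z,r)$ is a Borel set with $|Y|\ge\eta r$, then
\[
\om_F(D(z,5r))\le c(\Lambda,\eta)\,\om_F(Y).
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $\eta$. We may assume that $Y$ is compact. We may also assume
that $\Ga$ is a closed curve. Indeed, a bi-Lipschitz map of a segment into the plane extends to a
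bi-Lipschitz map of the plane, with a constant depending only on the original one \cite{mac}. So a
quasismooth arc lies on a bi-Lipschitz image of the boundary of a square.

Let $\Omega^\pm$ be the components of $\overline\C\setminus\Ga$. We use the following known properties
of chord-arc domains \cite{jk1,jk2,dj}. There are points $a^\pm\in\Omega^\pm\cap D(z,r)$ with
$d(a^\pm,\Ga)\succeq r$ such that:
\begin{itemize}
\item[(i)] every positive harmonic function $v$ in $\Omega^\pm$ satisfies
$v(y)\preceq(r/d(y,\Ga))^bv(a^\pm)$ for $y\in\Omega^\pm\cap D(z,20r)$, where $b=b(\Lambda)>0$
(the Harnack chain condition);
\item[(ii)] the harmonic measure of $Y$ at $a^\pm$ with respect to $\Omega^\pm$ is at least
$\ve(\Lambda,\eta)$ (Lavrentiev's theorem in its scale invariant form).
\end{itemize}
By (ii), $\om_F(a^\pm,Y)\succeq1$. Since $\capa Y\succeq r$, formula (3.3) for the set $Y$ and the pole
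$a^\pm$ gives $g_F(y,a^\pm)\le g_Y(y,a^\pm)\preceq1$ when $|y-a^\pm|=d(a^\pm,\Ga)/2$. Now (3.16) with
$y=\z$ and the symmetry of the Green function yield $h_F(a^\pm)\preceq\om_F(Y)$.

It remains to prove a Carleson-type estimate, for which we follow an idea going back to Domar
\cite{dom}. A nonnegative subharmonic function satisfies the area submean inequality, up to a constant,
with any exponent $q>0$ (apply \cite[Theorem 9.20]{gtr} to its mollifications). Take $q=1/(2b)$. The set
$\{y\in D(z,20r):d(y,\Ga)<tr\}$ has area $\preceq tr^2$. Hence, by (i),
\[
M(h_F,z,10r)^q\preceq r^{-2}\iint_{D(z,20r)}h_F^q\preceq\max_\pm h_F(a^\pm)^q.
\]
Finally, $\om_F(D(z,5r))\le2M(h_F,z,10r)$ by (3.6).
\end{proof}

\section{Proofs of Theorems}

We first prove the estimate for almost extremal sets. The idea is that such a set cannot be sparse in
many disks. If it were, we could delete it from these disks and spend the length saved on filling one
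more such disk, and this would increase the Green function. The comparison is in the spirit of density
estimates in free boundary problems \cite{ac}. The last step adapts the maximal function iteration of
Coifman and Fefferman \cite{cf}; compare also \cite{bl}.

\begin{lemma}
Let $\Ga$ be quasismooth. There is $\al_1>0$ with the following property. If $F$ is admissible,
$\z\in\Ga\setminus F$, $S\subset\Ga$ is a Borel set, $\tau>0$, and
\[
|\Ga\setminus F|\le1+\tau,\qquad g_F(\z)\ge G-\tau\ga,\qquad |S|\le\tau,
\]
then $\om_F(S)\le C\tau^{\al_1}$.
\end{lemma}

\begin{proof}
We may assume that $\tau\le(2L)^{-c}$ with $c$ as large as we wish. Let $K$ stand for quantities of the
form $(2L\log(1/\tau))^c$. Each expression $K\tau^\ve$ below can then be assumed small. In particular,
$g_F(\z)\succeq\ga$.

\medskip\noindent\emph{Step 1. Harmonic measure of disks.}
By (3.14),
\[
g_{F'}(\z)-g_F(\z)\le C\ga(\tau+t)^\al\qquad\text{if }|F'|\ge|F|-t,\quad 0\le t\le\frac1{4L}.
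\tag{4.1}
\]
For $F'=F\setminus D(\z,2\tau)$ we have $g_{F'}\ge g_{F'}(\z)/3\succeq\ga$ on $D(\z,\tau)$. So (3.5) and
(4.1) give $\om_F(D(\z,\tau))\le C\tau^\al$. On the rest of $F$ we have
$\om_F\le\om_{F\setminus D(\z,\tau)}$. We may therefore replace $F$ by $F\setminus D(\z,\tau)$. Then
$|\Ga\setminus F|\le1+3\Lambda\tau$, the value $g_F(\z)$ has not decreased, and (4.1) remains valid.

Write $g,h,\mu,\om$ for $g_F,h_F,\mu_F,\om_F$. By Lemma 3, $\ga\om\le K\mu$. Applying (3.7) to one disk
and using (4.1), we obtain
\[
\om(D(z,r))^2\le K\big(\tau+|F\cap D(z,2r)|\big)^\al,\qquad z\in\Ga,\ r>0.
\tag{4.2}
\]
(This is trivial if $|F\cap D(z,2r)|>1/(4L)$.) In particular,
\[
\om(D(z,r))\le Kr^{\al/2},\qquad z\in\Ga,\ r\ge\tau.
\tag{4.3}
\]
Put $\rho=\tau^{\al/20}$, $\rho_1=\rho^{\al/20}$, $R=\rho^{-\al/4}$, and
\[
Z:=\{z\in F:\ 40\rho_1\le|z-\z|<R,\ \ \om(D(z,\rho^2))\ge\rho^4\}.
\]
The points of $F\cap D(\z,R)$ that violate the last condition are covered by at most $cR\rho^{-2}$ disks
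of $\om$-measure less than $\rho^4$. With (3.15) and (4.3) this gives $\om(F\setminus Z)\le K\tau^\ve$.

Let $\Theta(z,r):=|F\cap D(z,r)|/r$. Since $\rho^8=\tau^{2\al/5}$, (4.2) shows that
$|F\cap D(z,2\rho^2)|\ge\tau$ for $z\in Z$. Hence, by Lemma 1,
\[
\Theta(z,r)\ge\tau,\qquad A(h,z,2r)\le K\om(D(z,2r)),\qquad z\in Z,\ \ 2\rho^2\le r\le\rho_1.
\tag{4.4}
\]

\medskip\noindent\emph{Step 2. The gaps of $F$ near $Z$ have small total length.}
Let $X=\{y\in\Ga:d(y,Z)\le\rho\}$, $\ell=|X\setminus F|\le2$, and $F'=F\cup X$. By (3.6), (4.3), and (4.4),
$h\le K\rho^{\al/2}$ on $X$. Thus (3.5) and (3.12) give
\[
g(\z)-g_{F'}(\z)\le K\rho^{\al/2}\mu_{F'}(D(\z,2R))\le K\ga\rho^{\al/4}.
\]
In particular $g_{F'}(\z)\succeq\ga$, so that $\ga\om_{F'}\le K\mu_{F'}$ by Lemma 3.

Suppose $\ell>0$. By (3.15), at least half of the mass of $\om_{F'}$ lies in $D(\z,c)$. So some disk of
radius $\ell/(4\Lambda)$ centered on $\Ga$ has $\om_{F'}$-measure $\succeq\ell$. Delete from $F'$ the
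concentric disk of twice that radius. This removes length at most $\ell$ and, by (3.7), raises the Green
function at $\z$ by at least $\ga\ell^2/K$. Now (4.1) with $t=0$ gives $\ell^2\le K\rho^{\al/4}$. Hence
$\ell+\tau<\rho^{\al/10}=\rho_1^2$, and there is a relatively open set $W\subset\Ga$ with
\[
S\cup(X\setminus F)\subset W,\qquad |W|\le\rho_1^2.
\tag{4.5}
\]

\medskip\noindent\emph{Step 3. Points of low density are rare.}
With $\kappa$ from Lemma 1, put $k(\theta)=\lceil400/\kappa(\theta^2)^2\rceil$. This grows like
$\log^2(1/\theta)$ as $\theta\to0$. So we can fix $\eta=\eta(\Lambda)\le1/8$ such that
\[
8(k(\theta)+1)\,\theta\le1,\qquad 0<\theta\le4\eta.
\tag{4.6}
\]
Call $z\in Z$ \emph{bad} if $\Theta(z,t)<\eta$ for some $t\in[\rho,\rho_1]$. We show that the bad points
have $\om$-measure at most $K\rho_1^{\al/2}$.

Let $z$ be bad, and let $t'$ be the largest integer power of $4$ not exceeding $t$. Put
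$\theta_j=\Theta(z,4^{-j}t')$, so that $\theta_0<4\eta\le1/2$. Let $j_0$ be the least integer with
$2^{j_0}>\log_2(1/\tau)$. Then $4^{-j_0}t'\ge2\rho^2$. If we had $\theta_{j+1}<\theta_j^2$ for all $j<j_0$,
then $\theta_{j_0}<\tau$, contrary to (4.4). The first $j$ for which this inequality fails provides an
integer power of $4$, $r\in[2\rho^2,\rho_1/4]$, with
\[
\tau\le\Theta(z,4r)<4\eta,\qquad \Theta(z,r)\ge\Theta(z,4r)^2.
\]
Let $\theta$ and $a$ be the integer powers of $2$ for which
\[
\theta\le\Theta(z,4r)<2\theta,\qquad a\le A(h,z,2r)<2a.
\]
By (3.6), (4.4), and the definition of $Z$, $\rho^4/4\le a\le K$. The triples $(r,\theta,a)$ thus divide the
bad points into at most $K$ classes.

Fix a class, and write $\kappa=\kappa(\theta^2)$ and $k=k(\theta)\le K$. Suppose that the class contains
points $z_0,\dots,z_k$ for which the disks $D(z_j,4r)$ are disjoint. Number them so that $b:=A(g,z_0,2r)$ is
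the least of the numbers $A(g,z_j,2r)$. By (3.6), $b\ge\mu(D(z_0,r))/2\ge\ga\rho^4/K$. By Lemma 1, the disks
$D_j=D(z_j,2r)$ satisfy
\[
\om(D_j)\ge\kappa a,\qquad \mu(D_j)\ge\kappa b.
\]

Let $X_0=\Ga\cap\overline{D(z_0,r)}$ and $F'=F\cup X_0$. Since $h_{F'}\le h$ and $g_{F'}\le g$, (3.6) gives
\[
\om_{F'}(X_0)\le4a,\qquad \mu_{F'}(X_0)\le2b,\qquad g\le3b\ \text{ on }X_0.
\]
So $g(\z)-g_{F'}(\z)\le12ab$ by (3.5).

The measures $\om,\om_{F'},\mu,\mu_{F'}$ all have mass one. Hence the restrictions of $\om-\om_{F'}$ and
$\mu-\mu_{F'}$ to $F\setminus X_0$ are positive measures of mass at most $4a$ and $2b$. It follows that all
but at most $12/\kappa$ of the indices $j\ge1$ satisfy
\[
\om_{F'}(D_j)\ge\kappa a/2,\qquad \mu_{F'}(D_j)\ge\kappa b/2.
\]
By (3.7), the set $F''=F'\setminus\bigcup_{j\ge1}D(z_j,4r)$ satisfies
\[
g_{F''}(\z)-g(\z)\ge\Big(k-\frac{12}\kappa\Big)\frac{\kappa^2ab}{24}-12ab\ge ab\ge\frac{\ga\rho^8}K.
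\]
On the other hand, $|F''|\ge|F|+r-8(k+1)\theta r\ge|F|$ by (4.6). Now (4.1) gives $\rho^8\le K\tau^\al$, which
is false.

Each class is therefore covered by at most $k$ disks of radius $8r$ centered on $\Ga$, and (4.3) proves our
assertion. Let $Z'$ be the set of points of $Z$ that are not bad. We have shown that
\[
\Delta:=\om(F\setminus Z')\le K\tau^\ve.
\]
Moreover,
\[
|(F\cup W)\cap D(z,r)|\ge\eta r,\qquad z\in Z',\ \ 0<r\le\rho_1.
\tag{4.7}
\]
For $r\ge\rho$ this is the definition of $Z'$. For $r<\rho$ it holds because
$\Ga\cap D(z,r)\subset X\subset F\cup W$.

\medskip\noindent\emph{Step 4. Iteration.}
Let $q=\eta/(120\Lambda)$ and
\[
U_j:=\Big\{z\in\Ga:\ \sup_{t>0}\frac{|W\cap D(z,t)|}t>q^j\Big\},\qquad j\ge1.
\]
Then $W\subset U_1\subset U_2\subset\cdots$. Suppose that $q^{j+1}\ge\rho_1$. For $z\in U_j\cap Z'$, let
$r=r(z)$ be the largest number with $|W\cap D(z,r)|\ge3q^{j+1}r$. It exists by left continuity, and
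$0<r\le\rho_1$ by (4.5).

Let $y\in\Ga\cap D(z,r)$. The choice $t=2r$ shows that $y\in U_{j+1}$. For $t\ge r$,
\[
|W\cap D(y,t)|\le|W\cap D(z,2t)|\le6q^{j+1}t\le q^jt.
\]
So only radii $t<r$ can put $y$ into $U_j$. The Vitali covering lemma and (2.5) give
\[
|U_j\cap D(z,r)|\le10\Lambda q^{-j}|W\cap D(z,2r)|\le60\Lambda qr=\eta r/2.
\]
By (4.7), the set $Y=(F\cap D(z,r))\setminus U_j$ has length at least $\eta r/2$. Lemma 4 yields
\[
\om(D(z,5r))\le c_4\,\om\big(D(z,r)\cap(U_{j+1}\setminus U_j)\big).
\]
Select disjoint disks $D(z,r(z))$ whose fivefold enlargements cover $U_j\cap Z'$, and sum. We find
$\om(U_j)-\Delta\le c_4(\om(U_{j+1})-\om(U_j))$, that is,
\[
\om(U_j)-\Delta\le\frac{c_4}{1+c_4}\,\big(\om(U_{j+1})-\Delta\big).
\]
This holds for $j=1,2,\dots$ up to an index of order $\log(1/\tau)$. Therefore
$\om(S)\le\om(U_1)\le\Delta+c\tau^\ve\le K\tau^\ve\le\tau^{\ve/2}$.
\end{proof}

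\begin{proof}[\bf Proof of Theorem 1]
Let $p_n\not\equiv0$, $f=|p_n|^p$, and $N=pn\ga$. Fix $\z\in\Ga$. We claim that
\[
f(\z)\le Ce^{pnG}I,\qquad\text{where}\quad
I:=\frac1{\nu_\z}\int_{\Ga\setminus E}\frac{f(z)}{\ang z^2}\,d\nu(z)>0.
\tag{4.8}
\]
For $t\ge0$ let
\[
S_t:=\{z\in\Ga\setminus E:\ f(z)>Ie^t\ang z^{2+2\be}\}.
\]
The part of $S_t$ where $2^j\le\ang z<2^{j+1}$ has $\nu$-measure at most $e^{-t}4^{-j\be}\nu_\z$. By (3.2),
its length is $\preceq2^{-j}e^{-t/\be}$. Thus $|S_t|\preceq e^{-t/\be}$.

Put $T=c_5\log(2L+N)$ and $\tau_0=e^{-T/(2\be)}$. By (3.14), we can fix $c_5$ so large that
\[
|S_T|<\tau_0\le\frac1{2L},\qquad pnG(1+\tau_0)\le pnG+1.
\]
Choose a compact set $F\subset\Ga\setminus(E\cup S_T\cup\{\z\})$ with $|\Ga\setminus F|\le1+\tau_0$, and let
$x:=\max(0,G-g_F(\z))/\ga$. Then
\[
pn\,g_F(\z)\le pnG+1-Nx.
\]
We may assume $f(\z)>0$. Summing the inequality $h_F\ge0$ over the zeros of $p_n$ and using (3.3), we get
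\[
\log f(\z)\le pn\,g_F(\z)+\int\log f\,d\om_F.
\]
Since $F$ meets neither $E$ nor $S_T$, this and (3.15) imply
\[
\log f(\z)\le pnG+\log I+c-Nx+\int_0^T\om_F(S_t)\,dt.
\tag{4.9}
\]
For $0\le t\le T$, Lemma 5 with $\tau=ce^{-t/(2\be)}+x$ gives
\[
\om_F(S_t)\le\min(1,Ce^{-\ve t})+\min(1,Cx^{\al_1}).
\]
The integral of the first term over $(0,\infty)$ is $\preceq\log(2L)$. To obtain (4.8), it remains to check that
\[
T\min(1,Cx^{\al_1})-Nx\le c\log(2L).
\]
This is clear if $Nx\ge T$. Otherwise the left side is at most $\min(T,CT(T/N)^{\al_1})$. If $N\ge(2L)^{c_6}$
with $c_6$ large enough, the second entry is at most $1$. If $N<(2L)^{c_6}$, then $T\preceq\log(2L)$. This
proves (4.8).

Finally, divide $\Ga$ into closed arcs $J_i$ with lengths in $[1/4,1/2]$, and let $\z_i$ be a maximum point of
$f$ on $J_i$. Then $J_i\subset D(\z_i,1)$, and $\sum_i(1+|z-\z_i|)^{-2}\preceq1$ on $\Ga$ by (2.5). Hence (4.8)
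gives
\[
\int_\Ga f\,d\nu\le\sum_if(\z_i)\,\nu_{\z_i}\le Ce^{pnG}\int_{\Ga\setminus E}f\,d\nu.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem 2]
In this proof constants may depend on $p$. Let $Q=2L+n\ga$. By (3.12), $Q\preceq L(1+nG)$. Put
$\tau=Q^{-c_7}$ with a large $c_7$. By (3.4) and Lemma 2, there are $F$ and $\z\in\Ga$ with
\[
|\Ga\setminus F|\le1-\tau,\qquad g_F(\z)\ge\max(G/2,\ G-1/n).
\]
Let $k=4+(\be+1)/p$. We look for a subharmonic function $u\le n\log^+|z|+O(1)$ in $\C$ such that
\[
u(\z)\ge nG-c,\qquad u(z)\le ng_F(z)-k\log\ang z+c\quad\text{if }d(z,\Ga)\le2.
\tag{4.10}
\]
If $|\Ga|\le2$, take $u=ng_F$.

If $|\Ga|>2$, then $L<2$, and Lemma 1 gives $m:=\mu_F(D(\z,4))\succeq g_F(\z)\succeq\ga$. If $nm<k$, then
$nG\preceq1$ and (2.4) holds with $p_n\equiv1$ and $E=\emptyset$. Otherwise the function
\[
u:=ng_F-kU,\qquad U(z):=\frac1m\int_{D(\z,4)}\log|z-y|\,d\mu_F(y),
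\]
is subharmonic. We have $U(\z)\le\log4$, and $U(z)\ge\log(|z-\z|/2)$ for $|z-\z|\ge8$. For $|z-\z|<8$, Jensen's
formula and (3.12) give $\log12-U(z)\le A(g_F,z,12)/m\preceq1$. So (4.10) holds.

We now use the Ohsawa--Takegoshi theorem \cite{ot} in dimension one, a standard way of passing from subharmonic
to holomorphic functions. For $u$ subharmonic in $\C$ with $u(\z)>-\infty$, it provides an entire function $P$
with
\[
P(\z)=e^{u(\z)},\qquad \iint_\C\frac{|P(z)|^2e^{-2u(z)}}{(1+|z-\z|^2)^2}\le c,
\]
where the integral is with respect to area and $c$ is absolute. The growth of $u$ forces $P\in\bP_n$. By (4.10)
and the submean inequality,
\[
|P(z)|\preceq t^{-1}\ang z^{2-k}\exp\big(nM(g_F,z,t)\big),\qquad d(z,\Ga)\le1,\ \ 0<t\le1.
\tag{4.11}
\]

Let $t_0=Q^{-c_8}$ with $c_8$ large compared with $c_7$. Applying (3.6) and (3.13) on the sets where
$2^j\le\ang z<2^{j+1}$, we obtain
\[
n\int_FM(g_F,z,t_0\ang z^{-2})\,|dz|\le Cn\ga t_0\sum_{j\ge0}2^{-j}\le\tau.
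\]
Let $E$ consist of $\Ga\setminus F$ and the points of $F$ where the integrand exceeds $1/n$. Then $|E|\le1$, and
$|P(z)|\preceq t_0^{-1}\ang z^{4-k}$ on $\Ga\setminus E$ by (4.11). By (3.2),
\[
\int_{\Ga\setminus E}|P|^pd\nu\preceq t_0^{-p}\int_\Ga\ang z^{-\be-1}d\nu(z)\preceq t_0^{-p}\nu_\z.
\]

On the other hand, $g_F\le G+g_\Ga$, and $n\ga(2t_0)\le1$ by (3.10). So (4.11) gives $|P|\preceq t_0^{-1}e^{nG}$ in
$D(\z,t_0)$. Since $P(\z)\succeq e^{nG}$, the Schwarz lemma shows that $|P|\succeq e^{nG}$ in $D(\z,\ve t_0^2)$. By
(3.2),
\[
\int_\Ga|P|^pd\nu\succeq t_0^{2\be}e^{pnG}\nu_\z.
\]
The last two displays give (2.4) with $p_n=P$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 3]
If $L\le2$, then (3.10) and (3.12) give $G\asymp\ga=\log(1+\delta(1))\asymp\delta(1)$.

In general, $|\Ga\setminus F|\le1$ implies $\capa F\succeq|F|\ge|\Ga|/L$. Hence
$g_F\le\log(\diam\Ga/\capa F)\le\log L+c$ on $\Ga$. Conversely, let $F$ be an arc of length $|\Ga|/L$ and let
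$z_0\in F$. By (2.5), there is $\z\in\Ga$ with $|\z-z_0|\succeq|\Ga|$. Since
$F\subset\overline{D(z_0,|\Ga|/L)}$, we get $g_F(\z)\ge\log L-c$. Now use (3.4).
\end{proof}

\begin{proof}[\bf Proof of Theorem 4]
Lemmas 1 and 2, the proofs of Theorems 2 and 3, and the derivation of (4.9) use only (2.5) and (2.6). In place of
Lemma 5, bound the integral in (4.9) by $T$. This gives (4.8) with the additional factor
$e^T=(2L+pn\ga)^{c_5}\le C(1+pnG)^{c_5}$. The final summation is unchanged.
\end{proof}

\end{document}
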